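# Identification with Effective Secrecy Over a Wiretap Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies identification over a discrete memoryless wiretap channel when, for every message, the adversary's observation must look like innocent i.i.d. traffic. The capacity under this requirement, called effective secrecy, was known for more capable channels, while the bounds for general channels did not match. We show that it is the supremum of $I(U;Y)$ over auxiliary variables that reproduce the innocent output law and satisfy $I(U;Y)>I(U;Z)$. This holds whenever one such variable exists, and for every channel if the innocent input has full support. We also obtain the tradeoff with the rate of a shared key and a strong converse. The main contribution is the converse: a code with too many messages contains two that mask each other at the legitimate receiver. An example shows that the dichotomy theorem of Ahlswede and Zhang fails under effective secrecy.

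## I. Introduction

A secure system may have to hide the use of a channel as well as the content of a message. If the innocent behaviour is silence, the number of hidden bits typically grows as the square root of the blocklength [1]. If it is random traffic, positive rates are possible. Hou and Kramer [2] named the combination of secrecy and this kind of stealth *effective secrecy* and found its transmission capacity.

In *identification*, introduced by Ahlswede and Dueck [3], the receiver picks one message and only decides whether that message was sent. The number of messages can then be doubly exponential in the blocklength. Han and Verdú [4] derived the converse from the approximation of output statistics. For a wiretap channel, Ahlswede and Zhang [5] proved a dichotomy: the secure identification capacity is the full capacity of the main channel if the secrecy capacity is positive, and zero otherwise. Identification in the square-root regime is treated in [6].

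Identification with effective secrecy was studied by Rosenberger et al. [7] and Ibrahim et al. [8]. Their lower bound maximizes $I(U;Y)$ over auxiliary variables that the receiver observes at least as well as the adversary. Their upper bound has the larger objective $I(X;Y)$. The bounds agree for more capable channels, and those papers exhibit channels with a gap. The obstacle is that the method of [4] approximates an output law by sampling channel inputs, which costs $I(X;Y)$ nats per letter even when the receiver can recover only a coarse description of the input.

We close the gap with a converse that has a parallel in the work of Salehkalaibar, Yassaee and Tan [9] on compound channels. They hide the channel state by making two output laws close *to each other* in total variation, without requiring either to be close to a prescribed law. They prove closeness by soft covering and the triangle inequality, and convert it into the failure of every test. The two halves of our proof relate to their approach as follows.

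- In the converse, two messages play the role of the two states, and the legitimate receiver plays the role of the adversary. We use soft covering to sample whole input distributions, each retaining no structure that survives the channel intact. Effective secrecy limits the number of samples needed. A new counting lemma shows that such distributions produce few distinguishable outputs, so two messages must mask each other.
- In the direct part, we follow [9] in combining concentration of the total variation distance with a union bound over doubly exponentially many subcodebooks.

### A. Contributions

- We prove a strong converse for every discrete memoryless wiretap channel and every key rate (Theorem 2). Its objective is $I(U;Y)$ in place of $I(X;Y)$, and it allows any sublinear divergence at the adversary.
- We extend the lower bound of [7], [8] to a shared key (Theorem 1) and obtain the capacity (Theorem 3). A degenerate boundary case, Case 3 below, is only partly settled.
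- We evaluate the capacity for a binary example in which the earlier bounds differ.

### B. Notation

Logarithms are natural, $h_{\rm b}$ is the binary entropy, and $[L]=\{1,\dots,L\}$. The output law of a channel $T$ with input law $\mu$ is $\mu T$. We write $W^n$ for a memoryless extension and $Q^{\times n}$ for a product law. Relative entropy is $D(\cdot\|\cdot)$, and $d_{\rm TV}(\mu,\nu)=\frac12\|\mu-\nu\|_1$. The information density of a pair $(A,B)$ is $\imath(A;B)$. Its positive part has mean at most $I(A;B)+1$.

### C. Organization

Section II gives the model and some basic facts. Section III contains the bounds, the capacity theorem and an example. Section IV concludes, and the appendices prove the lemmas.

## II. Identification with Effective Secrecy over a Wiretap Channel

### A. System Model

The alphabets $\mathcal X,\mathcal Y,\mathcal Z$ are finite. The receiver observes the input through a memoryless channel $W:\mathcal X\to\mathcal Y$, and the adversary through $V:\mathcal X\to\mathcal Z$. An innocent transmitter sends i.i.d. symbols with law $P_0$, and $Q_0\triangleq P_0V$. The transmitter and receiver share a uniform secret key $K\in\mathcal K$, with $|\mathcal K|\le e^{nR_K}$. The problem of [7], [8] is the keyless case $R_K=0$.

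A pair $(U,X)$ with $U$ finite is *admissible* if $U-X-(Y,Z)$ is a Markov chain and $P_Z=Q_0$. Define
$$
\mathsf C(R_K)\triangleq\max\big\{I(U;Y)+R_K:\ (U,X)\text{ admissible},\ I(U;Y)+R_K\ge I(U;Z)\big\}.\tag{1}
$$
By the support lemma [12], $|\mathcal X|+1$ values of $U$ suffice to preserve $P_X$, $H(Y|U)$ and $H(Z|U)$. Hence the maximum exists. We distinguish three cases.

*Case 1 (The receiver has an advantage):* Some admissible pair satisfies
$$
I(U;Y)>0,\qquad I(U;Y)+R_K>I(U;Z).\tag{2}
$$
For $R_K>0$, this holds as soon as an admissible input has $I(X;Y)>0$. Indeed, let $U$ equal $X$ with a small probability and an erasure otherwise.

*Case 2 (No advantage, full support):* Case 1 fails, and some input law of full support induces $Q_0$. We then take $P_0$ to be that law.

*Case 3 (No advantage, boundary law):* Case 1 fails, and no input law of full support induces $Q_0$.

### B. Effective Secrecy Criterion

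**Definition 1.** An $(n,N,\lambda_1,\lambda_2,\delta)$-code consists of input laws $P_{m,k}$ on $\mathcal X^n$ and acceptance sets $\mathcal D_m\subseteq\mathcal K\times\mathcal Y^n$, for $m\in[N]$ and $k\in\mathcal K$. Let $\Pi_m$ and $Q_m$ be the laws of $(K,Y^n)$ and $Z^n$ when $m$ is sent. For all $m$ and all $m'\ne m$, we require
$$
\Pi_m(\mathcal D_m)\ge1-\lambda_1,\qquad \Pi_m(\mathcal D_{m'})\le\lambda_2,\qquad D(Q_m\|Q_0^{\times n})\le\delta .
$$

**Definition 2.** A rate $R>0$ is achievable if there are codes with $\lambda_1,\lambda_2,\delta\to0$ and $\liminf_n\frac1n\log\log N\ge R$. The capacity $C(R_K)$ is the supremum of the achievable rates, or zero if there are none.

### C. Basic Results

The set $\mathcal D_m$ is a test between $\Pi_m$ and $\Pi_{m'}$. Therefore no two messages can mask each other:
$$
d_{\rm TV}(\Pi_m,\Pi_{m'})\ge1-\lambda_1-\lambda_2.\tag{3}
$$
We use the same two covering tools as [9]. Given a finite pair $(A,B)$, draw $A_1,\dots,A_L$ independently from $P_A$, and put $\Delta=d_{\rm TV}\big(\frac1L\sum_\ell P_{B|A=A_\ell},P_B\big)$.

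**Lemma 1** ([10, Corollary VII.2]). For every $\tau$, $\ \mathbb E\Delta\le\mathbb P[\imath(A;B)>\tau]+\frac12\sqrt{e^\tau/L}$.

**Lemma 2** ([11, Theorem 31]). For every $r>0$, $\ \mathbb P[\Delta>\mathbb E\Delta+r]\le e^{-2Lr^2}$.

We also use the Csiszár sum identity [12]: with $U_i=(A,Y^{i-1},Z_{i+1}^n)$,
$$
H(Z^n|A)-H(Y^n|A)=\sum_{i=1}^n\big[H(Z_i|U_i)-H(Y_i|U_i)\big].\tag{4}
$$

**Proposition 1.** In Case 2, $C(R_K)=0$.

*Proof.* If $R_K>0$, then $I(X;Y)=0$ under $P_0$. All rows of $W$ are therefore equal, and $\Pi_m$ does not depend on $m$.

Let $R_K=0$. For any input law $P$ and small $t>0$, write $P_0=tP+(1-t)P_t$, and let $U$ indicate the component. Then
$$
tD(PW\|P_0W)\le I(U;Y)\le I(U;Z)=tD(PV\|Q_0)+O(t^2).
$$
Thus $D(PW\|P_0W)\le D(PV\|Q_0)$ for every $P$. For any law of $X^n$, identity (4) with constant $A$ gives
$$
D(P_{Y^n}\|(P_0W)^{\times n})-D(P_{Z^n}\|Q_0^{\times n})=\sum_i\mathbb E\big[D(P_{Y_i|U_i}\|P_0W)-D(P_{Z_i|U_i}\|Q_0)\big]\le0 .
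$$
By Pinsker's inequality, any two $\Pi_m$ are within $\sqrt{2\delta}$ in total variation. For small $\lambda_1,\lambda_2,\delta$, inequality (3) forces $N=1$. ∎

## III. Main Results

### A. A Lower Bound on $C(R_K)$

For $R_K=0$, the following bound is due to [7], [8].

**Theorem 1.** If an admissible pair satisfies (2), then $C(R_K)\ge I(U;Y)+R_K$.

*Proof.* As in [3], the transmitter sends a random index together with a tag. Each message thereby selects a subcodebook. We show that all these subcodebooks are reliable and imitate the innocent output.

*Codebook Generation:* Fix $0<\xi<I(U;Y)$ with $I(U;Y)+R_K-I(U;Z)>3\xi$. Put
$$
|\mathcal K|=\lfloor e^{nR_K}\rfloor,\quad L=\lceil e^{n(I(U;Y)-\xi)}\rceil,\quad F=|\mathcal K|L,\quad N=\lceil\exp(Fe^{-n\xi})\rceil .
$$
Draw words $u^n(k,\ell,t)$ independently from $P_U^{\times n}$, for $k\in\mathcal K$, $\ell\in[L]$ and $t\in[n]$. Independently, draw uniformly random maps $c_m:\mathcal K\times[L]\to[n]$ for $m\in[N]$.

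*Encoding and Decoding:* To send $m$ with key $k$, choose $\ell$ uniformly and pass $u^n(k,\ell,c_m(k,\ell))$ through $P_{X|U}^n$. The receiver finds the maximum likelihood estimate $(\hat\ell,\hat t)$. It accepts $m'$ if $\hat t=c_{m'}(k,\hat\ell)$.

*Existence of a Good Code:* By the random coding theorem, the decoding error $\bar e$ averaged over $(k,\ell,t)$ is $o(1)$ with probability $1-o(1)$. Given the words, Hoeffding's inequality bounds the probability of each of the following events by $e^{-2F/n^2}$:

- the average decoding error on the subcodebook of a given $m$ exceeds $\bar e+1/n$;
- two given maps $c_m,c_{m'}$ agree on more than a fraction $2/n$ of their arguments.

Given $c_m$, the subcodebook of $m$ consists of $F$ independent words. Lemma 1 with $\tau=n(I(U;Z)+\xi)$ and Chernoff's bound give $\mathbb E\,d_{\rm TV}(Q_m,Q_0^{\times n})\le e^{-an}$ for some $a\in(0,\xi/4]$ and all large $n$. By Lemma 2, this distance exceeds $2e^{-an}$ with probability at most $\exp(-2Fe^{-n\xi/2})$.

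The sum of these probabilities over all messages and pairs tends to zero. Hence some code has $\lambda_1,\lambda_2\le\bar e+3/n=o(1)$ and $d_{\rm TV}(Q_m,Q_0^{\times n})\le2e^{-an}$ for every $m$.

Finally, if $P\ll Q$ and $Q_{\min}$ is the least positive mass of $Q$, then $D(P\|Q)\le d_{\rm TV}(P,Q)(1+\log\frac1{Q_{\min}})$. To see this, bound $P\log\frac PQ-P+Q$ by $(P-Q)\log\frac1{Q_{\min}}$ where $P\ge Q$, and by $Q-P$ elsewhere. Since $Q_m\ll Q_0^{\times n}$, we get $\delta=O(ne^{-an})$. The rate is $I(U;Y)+R_K-2\xi$, and $\xi$ is arbitrarily small. ∎

### B. An Upper Bound on $C(R_K)$ and an Optimality Result

The next theorem needs no assumption on $W$, $V$ or $P_0$. Its proof follows Theorem 3.

**Theorem 2.** Fix $\lambda_1+\lambda_2<1$ and let $\delta_n=o(n)$. Every sequence of $(n,N,\lambda_1,\lambda_2,\delta_n)$-codes satisfies
$$
\limsup_{n\to\infty}\frac1n\log\log N\le\mathsf C(R_K).
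$$

**Theorem 3 (Optimality Result).** In Case 1, $C(R_K)=\mathsf C(R_K)$, and the strong converse holds. In Case 2, $C(R_K)=0$. In particular, in both cases the keyless capacity is
$$
C(0)=\sup\big\{I(U;Y):\ (U,X)\text{ admissible},\ I(U;Y)>I(U;Z)\big\},\tag{5}
$$
where $\sup\emptyset=0$.

*Proof.* In Case 1, use a pair satisfying (2) with probability $t$ and a maximizer of (1) otherwise, and include the choice in $U$. The choice is independent of $Z$. Hence $I(U;Z)$ is the weighted average of its two values, while $I(U;Y)$ is at least the weighted average. The new pair satisfies (2) for every $t\in(0,1)$. Letting $t\to0$ in Theorem 1 gives $C(R_K)\ge\mathsf C(R_K)$, and Theorem 2 gives the converse. Case 2 is Proposition 1. ∎

*Proof of Theorem 2.* We first split every input law into pieces that satisfy a strong data processing inequality. Next, we show that effective secrecy allows us to keep only about $e^{n\mathsf C(R_K)}$ pieces. Finally, we count their possible outputs and apply (3).

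*Preparations:* Let $T$ be a channel with finite input set $\Omega$, and let $\eta\in(0,1)$. Call a law $\mu$ on $\Omega$ *$(T,\eta)$-contracting* if
$$
D(\nu T\|\mu T)\le(1-\eta)D(\nu\|\mu)\quad\text{for all }\nu\ll\mu .
$$

**Lemma 3.** For every random variable $S$ on $\Omega$ there is a finite label $A$ such that each $P_{S|A=a}$ is $(T,\eta)$-contracting and
$$
I(A;S|G)\le\eta\log|\Omega| .
$$
Here $G$ is the output of $T$, and $A-S-G$ is a Markov chain.

*Proof.* See Appendix A.

*Approximation by Few Pieces:* Fix $R>\mathsf C(R_K)$, $\xi\in(0,1)$ and $0<\beta<(1-\lambda_1-\lambda_2)/6$. Put $L=\lceil e^{n(R+\xi)}\rceil$.

**Lemma 4.** There is $\eta\in(0,1)$ such that the following holds for all large $n$ and every message. The law of $(K,X^n)$ is within $2\beta$ in total variation of a uniform mixture of $L$ laws, under each of which $K$ is constant and the law of $X^n$ is $(W^n,\eta)$-contracting.

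*Proof.* See Appendix B.

*Forced Masking:* The next lemma is the main step.

**Lemma 5.** Fix a discrete memoryless channel $W$ and $\eta,\beta,\xi\in(0,1)$. For all large $n$, every family of at least $\exp(e^{n\xi})$ laws that are $(W^n,\eta)$-contracting has two members $P,P'$ with $d_{\rm TV}(PW^n,P'W^n)\le\beta$.

*Proof.* See Appendix C.

Take a maximal set of outputs of contracting laws whose pairwise distances exceed $\beta$. By Lemma 5 it has at most $\exp(e^{n\xi})$ members. By maximality, every such output is within $\beta$ of a member. Lemma 4 then places each $\Pi_m$ within $3\beta$ of one of at most
$$
\big(|\mathcal K|\exp(e^{n\xi})\big)^L
$$
fixed laws. If $N$ exceeded this number, two messages would satisfy $d_{\rm TV}(\Pi_m,\Pi_{m'})\le6\beta$, contradicting (3). Hence $\limsup\frac1n\log\log N\le R+2\xi$. Let $\xi\to0$ and $R\to\mathsf C(R_K)$. ∎

**Remark 1.** In Case 3, Theorem 2 gives the capacity if $\mathsf C(R_K)=0$. We do not determine it otherwise. For $R_K=0$, the unresolved situation requires both a boundary law $Q_0$ and an exact tie: some admissible pair has $I(U;Y)=I(U;Z)>0$, but none has $I(U;Y)>I(U;Z)$. For $R_K>0$, it requires $I(X;Y)=0$ for every admissible input, as in the square-root regime.

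### C. Example

Let $W$ be a binary symmetric channel with crossover probability $a\in(0,\frac12)$. Let $V$ be an erasure channel with erasure probability $\varepsilon\in(0,1)$, let $P_0$ be uniform, and let $R_K=0$. Every admissible input is uniform. Put $\varrho=1-2a$ and
$$
g(t)=\log2-h_{\rm b}\Big(\frac{1-t}2\Big)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)},\qquad 0\le t\le1 .
$$
If $I(U;X)=g(t)$, then $I(U;Z)=(1-\varepsilon)g(t)$. Mrs. Gerber's lemma [13] gives $I(U;Y)\le g(\varrho t)$, with equality for a binary symmetric $P_{X|U}$. Let $t^*$ be the largest $t\in[0,1]$ with $g(\varrho t)\ge(1-\varepsilon)g(t)$. Then
$$
C(0)=g(\varrho t^*).\tag{6}
$$
Indeed, if $1-\varepsilon<\varrho^2$, a small $t>0$ satisfies (2), and Theorem 3 applies. Otherwise $t^*=0$, because $g(\varrho t)<\varrho^2g(t)$ for $t>0$, and Theorem 2 applies.

For $a=0.1$ and $\varepsilon=0.4$, we find $t^*\approx0.816$ and $C(0)\approx0.334$ bits. The upper bound with objective $I(X;Y)$ is $0.531$ bits.

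### D. Concealing the Message vs Concealing the Transmission

The secrecy criterion of [5] asks only that the laws $Q_m$ be pairwise close, like the total variation criterion of [9]. Effective secrecy asks that they be close to the fixed law $Q_0^{\times n}$. The two criteria behave differently.

1. In the example, the secrecy capacity is positive whenever $\varepsilon>1-\varrho^2$. The capacity under the pairwise criterion is then $g(\varrho)$ by [5]. In contrast, (6) tends to zero as $\varepsilon\downarrow1-\varrho^2$. Thus the dichotomy fails under effective secrecy, and the earlier upper bound can be off by an arbitrarily large factor.
2. The strict inequality in (5) is necessary. If $W=V$ has positive capacity and $P_0$ has full support, then $\mathsf C(0)>0$ but $C(0)=0$. An arbitrarily small positive key rate raises the capacity above $\mathsf C(0)$.

## IV. Conclusion

We found the identification capacity under effective secrecy, at every key rate, outside the boundary situation of Remark 1. The converse shows that a larger code has two messages that mask each other at the legitimate receiver.

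Lemma 5 concerns only the main channel, so it may be useful under other constraints on the input law. The remaining boundary situation appears to depend on terms of order $\sqrt n$ and is left for future work.

## Appendix A: Proof of Lemma 3

We use the convex envelope description of strong data processing from [14]. Decompositions of a measure into well-behaved pieces also underlie [15], [16].

Let $I(\mu,T)$ be the mutual information across $T$ with input law $\mu$. The function $F(\mu)=I(\mu,T)-(1-\eta)H(\mu)$ is continuous on the simplex. For any finite label $A$,
$$
\mathbb E F(P_{S|A})=F(P_S)-I(A;G)+(1-\eta)I(A;S).
$$
By Carathéodory's theorem and compactness, some label minimizes this expression. Comparison with a constant label gives $I(A;G)\ge(1-\eta)I(A;S)$. Hence $I(A;S|G)=I(A;S)-I(A;G)\le\eta\log|\Omega|$.

Let $\mu=P_{S|A=a}$ be a piece of positive weight, and let $\nu\ll\mu$. For small $t$, split $\mu=t\nu+(1-t)\nu_t$. This split cannot lower the minimum, so
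$$
tD(\nu T\|\mu T)\le(1-\eta)\big[tD(\nu\|\mu)+(1-t)D(\nu_t\|\mu)\big].
$$
Since $D(\nu_t\|\mu)=O(t^2)$, dividing by $t$ and letting $t\to0$ proves contraction. ∎

## Appendix B: Proof of Lemma 4

*Conditioning:* Let $\mathcal E$ be an event of probability $b>0$, and let primes denote conditioning on $\mathcal E$. For finite random variables $A,B$ and any kernel $Q$,
$$
\mathbb E' D(P'_{B|A}\|Q(\cdot|A))\le\frac{\mathbb E D(P_{B|A}\|Q(\cdot|A))+\log2}{b}.\tag{7}
$$
Indeed, conditioning also on the indicator of $\mathcal E$ increases the mean divergence by at most $\log2$. The same bound follows for conditional mutual information, which is a minimum of such divergences. Moreover,
$$
\mathcal E=\{\imath(A;B)>\tau\}\quad\Longrightarrow\quad I'(A;B)\ge\tau+\log b,\tag{8}
$$
because $P'_{AB}=P_{AB}/b$ on $\mathcal E$, while $P'_A\le P_A/b$ and $P'_B\le P_B/b$.

*Choice of Constants:* Since $R>\mathsf C(R_K)$, the cardinality bound and compactness give $\epsilon>0$ such that no Markov chain $U-X-(Y,Z)$ satisfies
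$$
D(P_Z\|Q_0)\le\epsilon,\qquad I(U;Y)+R_K+2\epsilon\ge\max\{R,I(U;Z)\}.\tag{9}
$$
Choose $\eta\in(0,1)$ with $\eta\log|\mathcal X|\le\beta\epsilon/2$.

Fix a message $m$. Apply Lemma 3 with $T=W^n$ to each $P_{m,k}$, and let $A$ consist of $K$ and the resulting label. Then $I(A;X^n|K,Y^n)\le n\beta\epsilon/2$. We claim that, for large $n$,
$$
\mathbb P[\imath(A;(K,X^n))>nR]\le\beta .\tag{10}
$$
Lemma 1 with $\tau=nR$ then proves Lemma 4.

*Proof of the Claim:* Suppose that (10) fails, and condition on its event. The event depends only on $(A,X^n)$, so the channels are unchanged. For large $n$, inequality (7) gives
$$
I'(A;X^n|K,Y^n)\le n\epsilon,\qquad D(P'_{Z^n}\|Q_0^{\times n})\le n\epsilon .
$$
The chain rule, data processing and (8) now yield
$$
I'(A;Y^n)+nR_K+n\epsilon\ge I'(A;K,X^n)\ge\max\{nR+\log\beta,\ I'(A;Z^n)\}.\tag{11}
$$
Under the conditioned law, let $i$ be an independent uniform index. Put $U=(i,A,Y^{i-1},Z_{i+1}^n)$ and $(X,Y,Z)=(X_i,Y_i,Z_i)$. Then $U-X-(Y,Z)$ is a Markov chain, and
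$$
D(P'_{Z^n}\|Q_0^{\times n})=\big[nH(Z)-H'(Z^n)\big]+nD(P_Z\|Q_0).
$$
Both terms are nonnegative, so each is at most $n\epsilon$. Using $H'(Y^n)\le nH(Y)$ and (4), we obtain
$$
I'(A;Y^n)\le nI(U;Y),\qquad I'(A;Y^n)-I'(A;Z^n)\le n\big[I(U;Y)-I(U;Z)+\epsilon\big].
$$
Together with (11), these give (9) for large $n$, a contradiction. The threshold on $n$ does not depend on $m$. ∎

## Appendix C: Proof of Lemma 5

It suffices to prove the lemma with $4\xi$ and $11\beta$ in place of $\xi$ and $\beta$. We first find many laws whose outputs through a slightly better channel are close in Hamming distance. Among them, we then find two whose outputs through $W^n$ are close in total variation.

*Preparations:* Let $\mathcal O$ be the disjoint union of $\mathcal X$ and $\mathcal Y$. Put $\mathcal S=\mathcal O\times\mathcal Y$, $q=|\mathcal S|$ and $\varphi(r)=h_{\rm b}(r)+r\log q$. Fix $p\in(0,\frac14]$ with
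$$
3\varphi(2p)\le\eta\xi .\tag{12}
$$
Define a channel $W_p$ with output $S=(O,Y)$ as follows. Draw $Y$ from $W(\cdot|X)$. Independently, set $O=X$ with probability $p$, and $O=Y$ otherwise. Then $X-O-Y$ is a Markov chain.

For laws on $\mathcal S^n$, let $\bar d$ be the least expected fraction of differing coordinates over all couplings. It is a jointly convex metric, bounded by $d_{\rm TV}$. Fano's inequality in each coordinate gives
$$
\bar d(\mu,\nu)\le r\le\tfrac12\quad\Longrightarrow\quad|H(\mu)-H(\nu)|\le n\varphi(r).\tag{13}
$$
We use two auxiliary channels on $\mathcal S^n$.

- The channel $\mathsf B$ tosses one fair coin and outputs it, together with $O^n$ on heads and $Y^n$ on tails.
- The channel $\mathsf N_\theta$ identifies $\mathcal S$ with the standard basis of $\mathbb R^q$. It maps $s\in\mathcal S^n\subset\mathbb R^{qn}$ to a sample of $\mathcal N(\theta s,\theta I)$.

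In this appendix and the next, $L=\lceil e^{2n\xi}\rceil$. The following lemmas are proved in Appendices D–F.

**Lemma 6.** Let $T$ be $\mathsf B$, or $\mathsf N_\theta$ with fixed $\theta$, and let $\beta'\in(0,1)$. There is $\gamma\in(0,\frac12)$ such that the following holds for all large $n$. Suppose that $J$ is a finite random variable, each $P_j=P_{X^n|J=j}$ is $(W^n,\eta)$-contracting, and $I(J;Y^n)\le n\beta'\varphi(2p)$. Then $P_{X^n}W_p^n$ is within $2\beta'$ in total variation of a uniform mixture of $L$ laws that are $(T,\gamma)$-contracting.

**Lemma 7.** For every $\epsilon>0$ there is $\theta_0\ge1$ with the following property. For every $\gamma\in(0,1)$ there is a constant $C_0$ such that, for all large $n$, the $(\mathsf N_{\theta_0+1},\gamma)$-contracting laws are covered by $\exp(n^{C_0})$ balls of $\bar d$-radius $\epsilon$.

**Lemma 8.** For every $\gamma\in(0,\frac12)$ there is $\alpha>0$ such that the following holds for all large $n$. If $\omega$ is $(\mathsf B,\gamma)$-contracting, then the $Y^n$-marginals of the measures $f(o^n)\omega(o^n,y^n)$, where $0\le f\le e^{\alpha n}$, are covered by $\exp(e^{n\xi})$ balls of $\ell_1$-radius $\beta$.

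Choose the constants in this order:

1. Take $\gamma_2$ from Lemma 6 with $T=\mathsf B$ and $\beta'=\beta$.
2. Take $\alpha$ from Lemma 8 with $\gamma=\gamma_2$.
3. Take $\epsilon\in(0,\frac16]$ with $2\varphi(3\epsilon)\le\beta\min\{\varphi(2p),\alpha/2\}$.
4. Take $\theta_0$ from Lemma 7.
5. Take $\gamma_1$ from Lemma 6 with $T=\mathsf N_{\theta_0+1}$ and $\beta'=\epsilon$, and then $C_0$ from Lemma 7 with $\gamma=\gamma_1$.

*Step 1: Closeness in Hamming Distance.* Let $\{P_j\}$ be a finite family of at least $\exp(e^{4n\xi})$ contracting laws, and put $\mu_j=P_jW_p^n$. Apply Lemma 6 to each $P_j$ separately, with $J$ constant and $T=\mathsf N_{\theta_0+1}$. By Lemma 7, each $\mu_j$ is within $3\epsilon$ in $\bar d$ of one of $\exp(Ln^{C_0})$ fixed laws.

Hence there is a subfamily $\mathcal J$ within $3\epsilon$ of a single law, with
$$
|\mathcal J|\ge\exp(e^{4n\xi}-Ln^{C_0})>2\exp(Le^{n\xi}).\tag{14}
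$$
The average $\bar\mu$ of this subfamily is within $3\epsilon$ of the same law. For $J$ uniform on $\mathcal J$, inequality (13) gives
$$
I(J;Y^n)\le I(J;S^n)\le2n\varphi(3\epsilon).\tag{15}
$$

*Step 2: Closeness in Total Variation.* By (15), Lemma 6 applies with $T=\mathsf B$. It gives $\hat\mu=\frac1L\sum_\ell\omega_\ell$, where each $\omega_\ell$ is $(\mathsf B,\gamma_2)$-contracting and $\|\bar\mu-\hat\mu\|_1\le4\beta$.

The ratio $\mu_j/\bar\mu$ depends only on $o^n$, because $X^n-O^n-Y^n$ is a Markov chain. Let $f_j(o^n)$ be this ratio where it is defined and at most $e^{\alpha n}$, and zero elsewhere. By Markov's inequality and (15), for large $n$,
$$
\mathbb E\|\mu_J-f_J\bar\mu\|_1=\mathbb P[\imath(J;S^n)>\alpha n]\le\frac{I(J;S^n)+1}{\alpha n}\le\beta .
$$
Since $\mathbb E f_J(o^n)\le1$ for every $o^n$, we also have $\mathbb E\|f_J\bar\mu-f_J\hat\mu\|_1\le4\beta$. Thus at least half of the indices in $\mathcal J$ satisfy $\|\mu_j-f_j\hat\mu\|_1\le10\beta$.

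Apply Lemma 8 to each $\omega_\ell$ and take $Y^n$-marginals. For these indices, $P_jW^n$ is within $11\beta$ in $\ell_1$ of one of $\exp(Le^{n\xi})$ fixed vectors. By (14), two indices share a vector. Their outputs are within $11\beta$ in total variation. ∎

## Appendix D: Proof of Lemma 6

*Step 1: Product Laws Contract.* There is $c\in(0,1)$, independent of $n$, such that every $W_p^n(\cdot|x^n)$ is $(T,c)$-contracting. This is a form of a result of Ahlswede and Gács [17], and we include the argument.

Let $n=1$ and $\omega=W_p(\cdot|x)$. Equality in data processing, for relative entropy or for $\chi^2$, requires $\nu/\omega$ to be almost surely a function of the output of $T$. For $\mathsf N_\theta$, this forces $\nu=\omega$, since all output densities are positive. For $\mathsf B$, the ratio must be a function of $o$ alone and also of $y$ alone. The value $o=x$ occurs with every possible $y$, so again $\nu=\omega$.

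Thus $D(\nu T\|\omega T)/D(\nu\|\omega)<1$ for $\nu\ne\omega$. As $\nu\to\omega$, this ratio is uniformly asymptotic to the corresponding $\chi^2$ ratio, which depends only on the direction of $\nu-\omega$. Compactness gives a bound $1-c$ valid for all $x$.

For general $n$, expand the divergence of each output sequence by the chain rule. By convexity, conditioning on $S^{i-1}$ in place of the earlier outputs can only increase the $i$th term. Apply the single-letter bound to each term and sum. For $\mathsf B$, expand the divergences of $O^n$ and $Y^n$ separately and average them before applying the bound.

*Step 2: The Label Depends Little on the Noise.* Put $\gamma=c\beta'p^2/\log q$. Generate $A$ from $S^n$ as in Lemma 3 with parameter $\gamma$, and let $G$ be the output of $T$. By Step 1,
$$
cI(A;S^n|X^n)\le I(A;S^n|X^n)-I(A;G|X^n)=I(A;S^n|X^n,G)\le I(A;S^n|G)\le\gamma n\log q .
$$
The middle inequality uses the Markov chain $A-S^n-(X^n,G)$. Hence $I(A;S^n|X^n)\le n\beta'p^2$.

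*Step 3: The Label Has Small Information Density.* By Lemma 1, it suffices to show that $\mathcal E=\{\imath(A;S^n)>n\xi\}$ has probability at most $\beta'$. Suppose otherwise, and let primes denote conditioning on $\mathcal E$. The Markov chain $J-X^n-S^n-A$ is preserved. By (7), for large $n$,
$$
\mathbb E'D\big(P'_{S^n|AX^n}\|W_p^n(\cdot|X^n)\big)\le2np^2 .
$$
Marton's inequality [18] states that $\bar d(\nu,\omega)\le\sqrt{D(\nu\|\omega)/(2n)}$ for a product law $\omega$. Together with Jensen's inequality, it lets us construct $\tilde S^n=(\tilde O^n,\tilde Y^n)$ with two properties. Given $(A,J,X^n)$, it has law $W_p^n(\cdot|X^n)$. It differs from $S^n$ in an expected fraction at most $p$ of the coordinates.

Also, $\tilde S_i\ne(\tilde Y_i,\tilde Y_i)$ has probability $p$. Fano's inequality gives $H'(S^n|\tilde Y^n)\le n\varphi(2p)$, so
$$
I'(A;S^n)\le I'(A,J;\tilde Y^n)+n\varphi(2p).\tag{16}
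$$
Let $\imath_0$ be the information density of the unconditioned pair $(J,Y^n)$. Using $P_{Y^n}$ as a reference law,
$$
I'(A,J;\tilde Y^n)\le\mathbb E'D\big(P'_{X^n|AJ}W^n\|P_JW^n\big)+\mathbb E'\imath_0(J;\tilde Y^n),
$$
where $P_J$ denotes the input law $P_j$ at $j=J$.

We have $P'_{JX^n}\le P_{JX^n}/\beta'$. Since every $P_j$ contracts, the first term is at most
$$
(1-\eta)\big[I'(A;X^n|J)+\log(1/\beta')\big]\le(1-\eta)I'(A;S^n)+\log(1/\beta').
$$
The law of $(J,\tilde Y^n)$ is at most $P_{JY^n}/\beta'$, so the second term is at most $(I(J;Y^n)+1)/\beta'$. Substituting into (16) and using (12),
$$
\eta I'(A;S^n)\le2n\varphi(2p)+O(1)\le\tfrac23\eta\xi n+O(1).
$$
But (8) gives $I'(A;S^n)\ge n\xi+\log\beta'$, a contradiction for large $n$. ∎

## Appendix E: Proof of Lemma 7

We approximate the Gaussian output of a contracting law by a polynomial image of a Gaussian vector, with degree independent of $n$. The approximation comes from a diffusion whose drift is made Lipschitz by inf-convolution, as in Lasry and Lions [19]. The choice of a good noise level by averaging is similar to [16].

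Write $\mathcal I(\rho\|\pi)=\mathbb E_\rho|\nabla\log(\rho/\pi)|^2$, and let $\mathcal W_1$ be the Euclidean Wasserstein distance. We use three standard inequalities [20]. If $\Gamma$ is Gaussian with covariance $\theta I$ and $f$ is 1-Lipschitz, then
$$
D(\rho\|\Gamma)\le\frac\theta2\mathcal I(\rho\|\Gamma),\qquad
\mathcal W_1(\rho,\Gamma)\le\sqrt{2\theta D(\rho\|\Gamma)},\qquad
\mathbb E_\Gamma e^{\lambda(f-\mathbb E_\Gamma f)}\le e^{\lambda^2\theta/2}.\tag{17}
$$
Choose $\theta_0\ge1$ with $\sqrt2\,(4/\theta_0+\sqrt{q/\theta_0})\le\epsilon$, and put
$$
\kappa=\Big(\frac{\gamma}{6(\theta_0+1)}\Big)^4 .
$$
Let $\mu$ be $(\mathsf N_{\theta_0+1},\gamma)$-contracting. By data processing, it is $(\mathsf N_\theta,\gamma)$-contracting for all $\theta\le\theta_0+1$. All constants below depend only on $q,\theta_0,\gamma$.

*Step 1: A Transport Inequality.* We use Herbst's argument. Let $f$ be 1-Lipschitz, and let $F(s)$ be its mean under $\mathsf N_\theta(\cdot|s)$. For $\lambda>0$, put $\Lambda(\lambda)=\log\mathbb E_\mu e^{\lambda F}$ and $\nu=e^{\lambda F-\Lambda(\lambda)}\mu$. The variational formula for relative entropy and (17) give
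$$
D(\nu\mathsf N_\theta\|\mu\mathsf N_\theta)\ge\lambda\mathbb E_\nu F-\Lambda(\lambda)-\frac{\lambda^2\theta}2=D(\nu\|\mu)-\frac{\lambda^2\theta}2 .
$$
By contraction, $(\Lambda(\lambda)/\lambda)'=D(\nu\|\mu)/\lambda^2\le\theta/(2\gamma)$. Integrating and using (17) again gives $\log\mathbb E e^{\lambda(f-\mathbb Ef)}\le\lambda^2\theta/\gamma$ under $\mu\mathsf N_\theta$. The variational formula and Kantorovich duality now give, for every $\rho$,
$$
\mathcal W_1(\rho,\mu\mathsf N_\theta)\le2\sqrt{\theta D(\rho\|\mu\mathsf N_\theta)/\gamma}.\tag{18}
$$

*Step 2: Regularization.* For $g\in\mathbb R^{qn}$, define
$$
\psi(g)=\log\sum_s\mu(s)e^{\langle s,g\rangle},\qquad\mu_g(s)=\mu(s)e^{\langle s,g\rangle-\psi(g)} .
$$
Since $|s|^2=n$, the law $\mu\mathsf N_\theta$ has density $e^{\psi-n\theta/2}$ relative to $\mathcal N(0,\theta I)$, and $\mu_g$ is the posterior law of the input. The function $\psi$ is smooth, convex and $\sqrt n$-Lipschitz. Hence
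$$
\psi_\kappa(g)\triangleq\min_v\Big\{\psi(v)+\frac{|g-v|^2}{2\kappa}\Big\}\quad\text{satisfies}\quad\psi-\frac{\kappa n}2\le\psi_\kappa\le\psi .\tag{19}
$$
Let $v(g)$ be the unique minimizer, and let $m(g)$ and $\Sigma(g)$ be the mean and covariance of $\mu_{v(g)}$. Then $g=v+\kappa m$. The inverse function theorem shows that $v$ is smooth, with
$$
\nabla v=(I+\kappa\Sigma)^{-1},\quad\nabla\psi_\kappa=m,\quad\nabla^2\psi_\kappa=\Sigma(I+\kappa\Sigma)^{-1},\quad\operatorname{tr}\Sigma+|m|^2=n .
$$
Let $\pi_\theta$ have density $e^{\psi_\kappa-n\theta/2}/\zeta(\theta)$ relative to $\mathcal N(0,\theta I)$. By (19), $-\kappa n/2\le\log\zeta(\theta)\le0$. The heat equation gives
$$
\frac{d}{d\theta}\log\zeta(\theta)=\frac12\mathbb E_{\pi_\theta}\big[\operatorname{tr}\nabla^2\psi_\kappa+|m|^2-n\big]=-\frac12\mathbb E_{\pi_\theta}r,
$$
where $r=\operatorname{tr}[\kappa\Sigma^2(I+\kappa\Sigma)^{-1}]\ge0$. Thus some $\theta\in[\theta_0,\theta_0+1]$ has $\mathbb E_{\pi_\theta}r\le\kappa n$. Fix it, and write $\pi=\pi_\theta$.

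*Step 3: A Diffusion Started at One Point.* Put $b(g)=\nabla\log\pi(g)=m(g)-g/\theta$, where the density is now relative to Lebesgue measure. This field is $1/\kappa$-Lipschitz. Integration by parts gives $\mathbb E_\pi|b|^2=-\mathbb E_\pi\operatorname{div}b\le qn$. Since $g=\theta(m-b)$, also $\mathbb E_\pi|g|^2=O(n)$.

Consider the stationary diffusion
$$
dG_t=b(G_t)\,dt+\sqrt2\,dB_t,\qquad G_0\sim\pi,
$$
where $B_t$ is Brownian motion. Let $\rho_t^g$ be the law of $G_t$ given $G_0=g$. Girsanov's theorem gives $\mathbb ED(\rho_1^{G_0}\|\mathcal N(G_0,2I))\le\frac14\mathbb E_\pi|b|^2$. Therefore
$$
\mathbb ED(\rho_1^{G_0}\|\pi)=I(G_0;G_1)\le\mathbb ED(\rho_1^{G_0}\|\mathcal N(0,2I))\le\tfrac14\mathbb E_\pi\big[|b|^2+|g|^2\big]\le C_1n .
$$
The entropy dissipation identity [20] is $\frac d{dt}D(\rho_t^g\|\pi)=-\mathcal I(\rho_t^g\|\pi)$. It gives a time $t\in[1,1+C_1/\kappa]$ with $\mathbb E\,\mathcal I(\rho_t^{G_0}\|\pi)\le\kappa n$. By stationarity, $\mathbb E r(G_t)\le\kappa n$. Two applications of Markov's inequality give a point $g_0$ such that $\rho\triangleq\rho_t^{g_0}$ satisfies
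$$
\mathcal I(\rho\|\pi)+\mathbb E_\rho r\le6\kappa n,\qquad|g_0|^2=O(n).\tag{20}
$$

*Step 4: The Law $\rho$ Is Close to $\mu\mathsf N_\theta$.* Draw $G\sim\rho$ and then $S\sim\mu_{v(G)}$. Let $\nu$ be the law of $S$. The gradient of the log-density of $P_{G|S=s}$ relative to $\mathcal N(\theta s,\theta I)$ is
$$
\nabla\log\rho+(I+\kappa\Sigma)^{-1}(s-m)-s+\frac g\theta=\nabla\log\frac\rho\pi-\kappa\Sigma(I+\kappa\Sigma)^{-1}(s-m).
$$
Given $G$, the last term has mean zero and mean squared norm $\operatorname{tr}[\kappa^2\Sigma^3(I+\kappa\Sigma)^{-2}]\le r$. By (17) and (20),
$$
a\triangleq\mathbb ED\big(P_{G|S}\|\mathsf N_\theta(\cdot|S)\big)\le3\theta\kappa n .
$$
Put $D_*=D(\rho\|\mu\mathsf N_\theta)$, which is finite because $D_*\le D(\nu\|\mu)+a$. We have
$$
D(\mu_{v(g)}\|\mu_g)=\psi(g)-\psi(v(g))-\kappa|m|^2\le\kappa n .
$$
The chain rule therefore gives $D(\nu\|\mu)\le D_*+\kappa n$.

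Let $f=\log\frac{d(\nu\mathsf N_\theta)}{d(\mu\mathsf N_\theta)}$. Its gradient is a difference of two posterior means, so $f$ is $\sqrt{2n}$-Lipschitz. Data processing gives $D(\rho\|\nu\mathsf N_\theta)\le a$. Applying (17) conditionally on $S$ gives $\mathcal W_1(\rho,\nu\mathsf N_\theta)\le\sqrt{2\theta a}$. Hence
$$
\begin{aligned}
D_*&=D(\rho\|\nu\mathsf N_\theta)+\mathbb E_\rho f\\
&\le a+D(\nu\mathsf N_\theta\|\mu\mathsf N_\theta)+2\sqrt{n\theta a}\\
&\le a+(1-\gamma)(D_*+\kappa n)+2\sqrt{n\theta a}.
\end{aligned}
$$
Since $\kappa\le1\le\theta$, this gives $\gamma D_*\le8\theta\sqrt\kappa\,n$. By (18) and the choice of $\kappa$,
$$
\mathcal W_1(\rho,\mu\mathsf N_\theta)\le6\theta\kappa^{1/4}\sqrt n/\gamma\le\sqrt n .\tag{21}
$$

*Step 5: Counting.* Approximate the diffusion from $g_0$ by $M$ Euler steps. The time $t$ and the Lipschitz constant of $b$ are bounded, and $|b(0)|^2+|g_0|^2=O(n)$. By Gronwall's inequality, the second moments are $O(n)$ and the mean squared Euler error is $O(n/M)$. Choose a constant $M$ that makes this error at most $n$.

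The Euler endpoint is $\Phi(\Xi)$, where $\Xi$ is standard Gaussian in $\mathbb R^{Mqn}$. For a constant $C_2$, the map $\Phi$ is $C_2$-Lipschitz and $\mathbb E|\Phi(\Xi)|^2\le C_2^2n$. Its Jacobian has rank at most $qn$. If $\Phi_k$ is its Hermite component of degree $k$, then
$$
\sum_kk\,\mathbb E|\Phi_k(\Xi)|^2=\mathbb E\|\nabla\Phi(\Xi)\|_{\rm HS}^2\le C_2^2qn .
$$
Truncation at degree $k_0=\lceil C_2^2q\rceil$ therefore has mean squared error at most $n$.

The polynomial maps $\mathbb R^{Mqn}\to\mathbb R^{qn}$ of degree at most $k_0$ form a space of dimension $d\le qn(Mqn+1)^{k_0}$. In the Gaussian $L^2$ norm, its ball of radius $C_2\sqrt n$ has a $\sqrt n$-net of size at most $(1+2C_2)^d\le\exp(n^{C_0})$. This net does not depend on $\mu$. Adding the three errors to (21), some member $\Psi$ of the net has $\Psi(\Xi)$ within $4\sqrt n$ of $\mu\mathsf N_\theta$ in $\mathcal W_1$.

Thus $\Psi(\Xi)$ can be coupled with $S\sim\mu$ so that $\mathbb E|\Psi(\Xi)-\theta S|\le(4+\sqrt{q\theta})\sqrt n$. Round each block of $q$ coordinates of $\Psi(\Xi)$ to the symbol with the largest coordinate. Each wrong symbol contributes at least $\theta^2/2$ to the squared distance. The fraction of wrong symbols is at most its own square root, so its mean is at most $\sqrt2(4+\sqrt{q\theta})/\theta\le\epsilon$. The laws of the rounded net members form the required cover. ∎

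## Appendix F: Proof of Lemma 8

We use the duality between entropy inequalities and norm inequalities [21]. We then count large eigenvalues by hypercontractivity, in the spirit of [22].

Put $r=2(1-\gamma)\in(1,2)$. Contraction under $\mathsf B$ says that
$$
D(\nu_{O^n}\|\omega_{O^n})+D(\nu_{Y^n}\|\omega_{Y^n})\le rD(\nu\|\omega).
$$
For positive $f(o^n)$ and $h(y^n)$, take $\nu$ proportional to $fh\omega$. With norms relative to $\omega$, the variational formula gives
$$
\log\mathbb E_\omega[fh]=\mathbb E_\nu\log f+\mathbb E_\nu\log h-D(\nu\|\omega)\le\log\|f\|_r+\log\|h\|_r .
$$
Define $\mathsf Ef=\mathbb E_\omega[f(O^n)|Y^n]$ and $\chi=1/(r-1)>1$. By duality, $\mathsf E$ and its adjoint have norm at most one from $L^r$ to $L^{\chi r}$. Applying this to $|f|^{u/r}$ and using Jensen's inequality gives the same bound from $L^u$ to $L^{\chi u}$ for all $u\ge r$. Hence, for every positive integer $t$,
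$$
\|(\mathsf E^*\mathsf E)^tf\|_u\le\|f\|_2,\qquad u=2\chi^{2t}.
$$
Choose $t$ with $(2/u)\log q\le\xi/3$. Put $\alpha=\xi/(12t)$ and $\sigma=\beta e^{-\alpha n}/2$.

Let $\mathcal H$ be the span of the eigenvectors of $\mathsf E^*\mathsf E$ with eigenvalue at least $\sigma^2$. Every $f\in\mathcal H$ satisfies $\|f\|_u\le\sigma^{-2t}\|f\|_2$. For an orthonormal basis $\{\phi_i\}$ of $\mathcal H$ and a point $o$ of positive mass,
$$
\sum_i\phi_i(o)^2=\max_{f\in\mathcal H,\ \|f\|_2=1}f(o)^2\le\sigma^{-4t}\omega_{O^n}(o)^{-2/u}.
$$
Averaging over $o$ and using concavity,
$$
\dim\mathcal H\le\sigma^{-4t}\sum_o\omega_{O^n}(o)^{1-2/u}\le\sigma^{-4t}q^{2n/u}\le(2/\beta)^{4t}e^{2n\xi/3}.
$$
If $0\le f\le e^{\alpha n}$, projecting $f$ onto $\mathcal H$ changes $\mathsf Ef$ by at most $\sigma e^{\alpha n}=\beta/2$ in $L^2$. The ball of radius $e^{\alpha n}$ in $\mathcal H$ has a $\beta/2$-net of size at most $(1+4e^{\alpha n}/\beta)^{\dim\mathcal H}$. For large $n$, this is at most $\exp(e^{n\xi})$.

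The image of this net under $\mathsf E$ approximates every such $\mathsf Ef$ within $\beta$ in $L^2$, and hence in $L^1$. Since the $Y^n$-marginal of $f\omega$ is $(\mathsf Ef)\,\omega_{Y^n}$, the lemma follows. ∎
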